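# A short proof that non-crossing on lines implies non-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Pratelli and Radici proved that a planar Sobolev map which is non-crossing on lines and has positive Jacobian almost everywhere is non-crossing. We give a short, elementary proof. It needs only that the Jacobian does not vanish identically on any disc.

## 1. The result

Let $Q=[-1,1]^2$, with interior $Q^\circ$. Throughout, $u\in W^{1,1}(Q;Q)$ is defined at every point and equals the identity on $\partial Q$, and its set $N$ of discontinuity points satisfies $\mathcal H^1(N)=0$. These requirements are part of both of the following definitions [CPR, Definitions 2.2 and 2.3].

Say that $u$ is *approximable* on a compact set $\Gamma\subset Q\setminus N$ if $u|_\Gamma$ is a uniform limit of continuous injections $\Gamma\to Q$ that equal the identity on $\Gamma\cap\partial Q$.

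- $u$ is **non-crossing on lines (NCL)** if it is approximable on every injective Lipschitz curve in $Q\setminus N$.
- $u$ is **non-crossing (NC)** if it is approximable on every finite union of such curves in which any two meet at most once, transversally, and no three have a common point.

### Previous work

De Philippis and Pratelli [DP] introduced NC and proved that it characterises the $W^{1,p}$ limits of diffeomorphisms of $Q$ fixing the boundary. Clearly NC implies NCL. The best known result in the other direction is the following.

**Theorem A** (Campbell, Pratelli and Radici [CPR, Theorem 4.1]). *If $u$ is NCL and $\det Du>0$ a.e., then $u$ is NC.*

They also showed, by an example whose Jacobian vanishes on a disc, that NCL alone is not enough. Campbell [C] later gave further characterisations of limits of homeomorphisms.

The only proof of Theorem A that I know is the original one. It has four parts:

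1. a bi-Lipschitz change of variables that places $\Gamma$ inside a grid;
2. a Sard-type construction of a second grid in the target, transversal to the image of the first;
3. a proof that $u$ is injective on a set of full measure, using a quoted $L^\infty$ blow-up estimate at Lebesgue points of $Du$;
4. an analysis of the cyclic order in which the image curves cross the boundary of each target rectangle.

### What is new

The proof below uses none of these four parts. It also gives the following statement, in which the Jacobian has no sign condition and may vanish on a set of positive measure.

**Theorem B.** *Suppose that $u$ is NCL and that there is no open disc in $Q$ on which $\det Du=0$ a.e. Then for every compact $K\subset Q\setminus N$ and every $\varepsilon>0$ there is a homeomorphism $h:Q\to Q$ such that*
$$h=\mathrm{id}\ \text{ on }\partial Q,\qquad |h-u|<\varepsilon\ \text{ on }K.$$
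*In particular, $u$ is NC.*

The last assertion, and with it Theorem A, follows by taking $K=\Gamma$ and restricting $h$ to $\Gamma$. Theorem B also shows that every NCL map which is not NC must, like the example in [CPR], have zero Jacobian on a disc.

The idea is to move the vertices of a grid until the image of each vertex misses the images of all edges not containing it. One application of NCL then separates the images of the edges away from the vertices. We reconnect them by radii of small discs. Distinct radii never cross, so the order in which the edges arrive does not matter.

Reconnecting by radii is the classical device for making a plane graph polygonal; see [MT, §2.1]. Curves that follow a grid but avoid its vertices also occur in [CPR] and [C]. No result of [CPR], [DP] or [C] is used. Besides textbook properties of Sobolev maps, we use the Jordan–Schoenflies theorem [T]: *a Jordan curve has exactly two complementary components and is the boundary of each, and every homeomorphism between two Jordan curves extends to a homeomorphism between the closed bounded regions they enclose.*

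## 2. Three standard facts

Assume the hypotheses of Theorem B. Call a closed segment $s\subset Q$ *good* if $s\cap N=\emptyset$ and $u(s)$ has zero area.

**(F1)** *Almost every horizontal or vertical chord of $Q$ is good. If $a\in Q\setminus N$, then $[a,b]$ is good for a.e. $b\in Q$.*

The coordinate projections are Lipschitz, and the radial projection from $a$ is locally Lipschitz away from $a$. They therefore map $N$ to sets of zero length, so almost all of these segments miss $N$. Sobolev maps are absolutely continuous on almost all lines [EG, §4.9]. Apply this in Cartesian coordinates, or in polar coordinates about $a$. On the relative interior of almost every segment in question, $u$ agrees a.e. with a locally absolutely continuous map, and by continuity it agrees with it everywhere. The image of such a segment is a countable union of rectifiable curves, so it has zero area.

**(F2)** *If $Z\subset\mathbb R^2$ is compact and has zero area, then $\{x:u(x)\notin Z\}$ has positive measure in every open disc in $Q$.*

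Up to a null set, $Q$ is covered by countably many sets on each of which $u=f$ and $Du=Df$ for some Lipschitz map $f$ [EG, §6.6]. For each such $f$, the area formula [EG, §3.3] gives
$$\int_{f^{-1}(Z)}|\det Df|\,dx=\int_Z\#f^{-1}(y)\,dy=0.$$
Thus $\det Du=0$ a.e. on $u^{-1}(Z)$, so this set cannot have full measure in a disc. This is our only use of the Jacobian hypothesis.

**(F3)** *For every compact $C\subset Q\setminus N$ and $\eta>0$ there is $\delta>0$ such that $|u(x)-u(y)|<\eta$ whenever $x\in C$, $y\in Q$ and $|x-y|<\delta$.*

This follows by compactness, since $u$ is continuous at each point of $C$.

## 3. Proof of Theorem B

Let $\delta$ be given by (F3) for $C=K$ and $\eta=\varepsilon/2$.

### Step 1. Choose the grid

By (F1), we can cut $Q$ along good chords into $n\times n$ rectangular cells of diameter less than $\delta$, with $n\ge2$. The corners and sides of the cells are the *vertices* and *edges*. Those not contained in $\partial Q$ are called *inner*.

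We shall move the inner vertices slightly, keeping the edges straight, so that the inner edges remain good and
$$u(p)\notin u(e)\quad\text{for every inner vertex $p$ and every edge $e$ not containing $p$.}\tag{1}$$
All moves are taken so small that the cells remain convex quadrilaterals of diameter less than $\delta$ which tile $Q$.

Treat the inner vertices one at a time. At the turn of $p$, let $Z$ be the union of the sets $u(e)$ over all edges not containing $p$. Inner edges are good and boundary edges are fixed by $u$, so $Z$ is compact and has zero area. The four neighbours of $p$ lie outside $N$. By (F1) and (F2), there are points $p'$ arbitrarily close to $p$ such that $u(p')\notin Z$ and the four segments from $p'$ to these neighbours are good. Replace $p$ by $p'$. Then (1) holds at this vertex.

At the vertices treated earlier, (1) says that finitely many distances are positive. By (F3), applied to the four old edges at $p$, they remain positive if $p'$ is close enough to $p$. So (1) holds when all inner vertices have been treated. Let $G$ be the union of all the resulting edges.

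Fix $0<r<\varepsilon/2$ such that $\operatorname{dist}(u(p),u(e))>2r$ for all pairs in (1). Put
$$B_p=\overline B(u(p),r)\ \text{ for inner vertices},\qquad B_p=\{p\}\ \text{ for boundary vertices}.$$
The discs lie in $Q^\circ$, because (1) includes the boundary edges. The sets $B_p$ are pairwise disjoint, because every vertex other than $p$ lies on an edge not containing $p$.

Shorten each inner edge $e$ at each of its inner endpoints $p$, by so little that $u$ maps the new endpoint into the interior of $B_p$. This gives pairwise disjoint closed segments $e'\subset e$. Let $E$ be their union.

### Step 2. Put $E$ on a single arc in $Q\setminus N$

Index the vertices in the natural way as $p_{ij}$, $0\le i,j\le n$, with $p_{00}$ at the lower left. For $1\le k\le 2n-2$, the inner edges joining a vertex with $i+j=k$ to one with $i+j=k+1$ form a staircase $S_k$. In the picture $n=3$, and each inner edge is labelled by its $k$.

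```
+-----+-----+-----+
|     3     4     |
+--2--o--3--o--4--+
|     2     3     |
+--1--o--2--o--3--+
|     1     2     |
+-----+-----+-----+
```

Cut the corners of each staircase: replace its edges $e$ by $e'$ and join consecutive ones by segments. The staircases become disjoint arcs from the upper-left half of $\partial Q$ to the lower-right half, and their ends occur in the order of $k$ along each half.

Now join $S_k$ to $S_{k+1}$ by the segment between their upper-left ends if $k$ is odd, and between their lower-right ends if $k$ is even. This segment is a boundary edge or, for $k=n-1$, a diagonal of a corner cell in which no corner was cut. We obtain a simple polygonal arc made of the segments $e'$ and of links $[a,b]$ with $a,b\in E\subset Q\setminus N$.

By (F1), we can replace each link by two good segments $[a,c]\cup[c,b]$, with $c\in Q$ so close to the midpoint of $[a,b]$ that the arc remains simple. Thus $E$ lies on an injective Lipschitz curve in $Q\setminus N$.

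### Step 3. Apply NCL and reconnect by radii

By Step 2 and NCL, there are continuous injections $w:E\to Q$, arbitrarily close to $u|_E$, that fix each point of $F=E\cap\partial Q$. We may assume that $w(E\setminus F)\subset Q^\circ$. To arrange this, compose $w$ with
$$y\mapsto\bigl(1-t\operatorname{dist}(y,F)\bigr)\,y$$
for small $t>0$. This map fixes $F$ and sends $Q\setminus F$ into $Q^\circ$. It is injective on $Q$, being a small Lipschitz perturbation of the identity.

Choose $w$ so close to $u$ that $|w-u|<r$ on $E$ and the new endpoints from Step 1 are still mapped into their discs. The arcs $w(e')$ are pairwise disjoint, and $w(e')\cap\partial Q=e\cap\partial Q$. If $e=[p,q]$, then $w(e')$ starts in $B_p$ and ends in $B_q$. By the choice of $r$, it meets no other set $B_s$.

Along $w(e')$, let $b$ be the first point in $B_q$, and let $a$ be the last point in $B_p$ before $b$. Let $A_e$ be the subarc from $a$ to $b$. Define $v$ on $e$ to be any homeomorphism onto the arc
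$$[u(p),a]\cup A_e\cup[b,u(q)]$$
with $v(p)=u(p)$ and $v(q)=u(q)$. At a boundary vertex, the corresponding segment is a single point. Put $v=\mathrm{id}$ on $\partial Q$.

The map $v:G\to Q$ is continuous and injective. Indeed, the arcs $A_e$ are pairwise disjoint, and $A_e$ meets $\partial Q$ only in $e\cap\partial Q$. In each disc $B_p$, the image of $v$ consists of four radii with distinct outer endpoints, and these meet only at $v(p)$. Moreover, for every edge $e$,
$$\text{each point of $v(e)$ is within distance $r$ of $u(e)$.}\tag{2}$$

### Step 4. Fill in the cells

For a closed cell $T$, let $\Omega_T$ be the bounded open region enclosed by the Jordan curve $v(\partial T)$. It lies in the convex hull of this curve and, being open, in $Q^\circ$.

Any point of $G\setminus\partial T$ can be joined to $\partial Q$ within $G\setminus\partial T$, by following its grid line away from $T$. The image of this path under $v$ misses $\partial\Omega_T$ and ends outside $\Omega_T$, so it misses $\Omega_T$. Hence $\Omega_T$ is disjoint from $v(G)$, and is therefore a component of $\mathbb R^2\setminus v(G)$. Different cells give different components, since their boundaries differ.

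By the Schoenflies theorem, extend each $v|_{\partial T}$ to a homeomorphism $T\to\overline{\Omega_T}$. These extensions fit together into a continuous injection $h:Q\to Q$ with $h=\mathrm{id}$ on $\partial Q$. Since $Q$ does not retract onto $\partial Q$, the map $h$ is onto, and so it is a homeomorphism.

Finally, let $x\in K$ lie in the cell $T$. Since $\operatorname{diam}T<\delta$, we have $u(\partial T)\subset B(u(x),\varepsilon/2)$. By (2), $v(\partial T)\subset B(u(x),\varepsilon)$. The point $h(x)$ lies in the convex hull of $v(\partial T)$, so $|h(x)-u(x)|<\varepsilon$. $\qquad\blacksquare$
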